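\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OV}{\mathsf{OnlineOV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}

\title{Search Trees Suffer the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree data structure stores arbitrary bits in the nodes of a tree and answers queries by recursive search. Each call sees the query and everything its ancestors have read, and the search succeeds if some call does. Preprocessing is unbounded and may depend on the data in any way. We prove, unconditionally, that a tree data structure of size $S\ge n$ for Online Orthogonal Vectors on $n$ vectors of dimension $d$ needs query time $n^{1-O(\sqrt{\log S/d})}$, up to the word size and factors polynomial in $\log S$. Truly sublinear time therefore requires size $2^{\Omega(d)}$. This establishes the curse of dimensionality for a class of data-dependent structures that contains the best published ones, and answers for this class a question of Andoni, Jiang and Weinstein [STOC 2025].

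The proof is a simulation theorem for arbitrary search problems: on independent random inputs, trees are no stronger than data-independent lists of points. It also shows that the reporting data structure of Gajulapalli, Golovnev, King and Saraogi is optimal among trees up to a factor $\log(1/\eps)$ in the exponent of its size, and that the time-space tradeoff of Andoni, Laarhoven, Razenshteyn and Waingarten [SODA 2017] for approximate near neighbors is optimal among trees.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

In the Online Orthogonal Vectors problem ($\OV_{n,d}$) we receive $x_1,\dots,x_n\in\bit^d$ in advance. We must later tell, for a query $q\in\bit^d$, whether $\langle x_i,q\rangle=0$ for some $i$. Up to a factor of two in the dimension this is the Partial Match problem, studied since the work of Rivest~\cite{Riv76}. One can tabulate all $2^d$ answers, or scan all $n$ vectors. The main question is how much lies between these two solutions.

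For $d=c\log n$, Chan~\cite{Cha17} achieved query time $n^{1-1/O(c\log c)}$ with space close to linear, and Andoni, Jiang and Weinstein~\cite{AJW25} obtained a similar bound from communication protocols. Gajulapalli, Golovnev, King and Saraogi~\cite{GGKS26} matched Chan's bound deterministically. Improving on~\cite{CIP02}, they also achieved time $n^{1-\eps}d$ with space $2^{O(\eps d\log(1/\eps))}nd$ in higher dimensions. All of these structures need space exponential in $d$ to save a fixed power of $n$. This is believed to be inherent (see~\cite{BOR99,Pat11,AJW25}).

\begin{conjecture}[Curse of dimensionality]\label{conj:curse}
Let $\omega(\log n)\le d\le n^{o(1)}$. A data structure for $\OV_{n,d}$ with space $2^{o(d)}$ has query time $n^{1-o(1)}$.
\end{conjecture}

In the cell probe model only about $d/\log S$ probes are known to be necessary with space $S$~\cite{Pat11}, and much stronger bounds would run into barriers from circuit complexity~\cite{DGW19,Vio19}. Polynomial space lower bounds that allow unbounded preprocessing were derived from a non-uniform version of the Strong Exponential Time Hypothesis~\cite{AV21,GGKS26}. The subexponential algorithms for satisfiability announced in October 2026~\cite{Ope26,Cla26} refute that hypothesis, so this evidence for Conjecture~\ref{conj:curse} is gone.

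What remains are bounds in restricted models. P\v{a}tra\c{s}cu~\cite{Pat11} proved an exponential bound for decision trees, where the search follows a single path. The structures above follow many paths. A second line of work treats \emph{List-of-Points} structures~\cite{ALRW17,AK20,AJW25}, which fix subsets of the universe before seeing the input and store the input points that fall in each. In that model, polynomial space forces query time $n^{1-O(1/\sqrt c)}$ for $d=c\log n$~\cite{AJW25}. But the structures above choose their subsets after looking at the input, and some also store precomputed answers. Andoni, Jiang and Weinstein therefore asked the following.

\begin{openproblem}[\cite{AJW25}]\label{op:main}
Prove an analogue of the List-of-Points lower bound for data-dependent algorithms.
\end{openproblem}

The same gap exists for approximate near neighbors. The best tradeoff of~\cite{ALRW17} is achieved by a data-dependent tree, while the matching lower bound covers List-of-Points structures. The data-dependent bound of Andoni and Razenshteyn~\cite{AR16} applies to hashing with functions of small description.

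\subsection{Our Results}

We study \emph{tree data structures} (Definition~\ref{def:tree}). The memory is a tree with $S$ nodes, each holding $w$ bits that may be any function of the input. A query starts at the root. At each visited node it decides, from the query and the bits on the path to that node, whether to accept and which children to visit. The answer is yes if some node accepts, and the query time is the number of visited nodes. Randomization is allowed, provided there are no false positives. We do not restrict the depth, the degrees, the encoding of the input, or the computation in either phase.

Tries, $k$-d trees, locality-sensitive hashing, decision trees and List-of-Points structures have this form. So do the data-dependent structures of~\cite{ALRW17,AJW25,GGKS26}.

\subsubsection{Lower Bounds}

Our main result proves Conjecture~\ref{conj:curse} and solves Open Problem~\ref{op:main} for tree data structures. In this introduction $\Lambda=O((w+\log S)\log^3n)$.

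\begin{maintheorem}[Informal, see Theorem~\ref{thm:decision}]\label{thm:i-decision}
A tree data structure of size $S\ge n$ for $\OV_{n,d}$ has query time
\[
T\ \ge\ n^{1-O\left(\sqrt{\log S/d}\right)}/\Lambda .
\]
\end{maintheorem}

For $d=c\log n$ and polynomial size this is $n^{1-O(1/\sqrt c)}/\Lambda$, the exponent previously known for List-of-Points structures. For structures that report all $k$ orthogonal vectors we get a stronger and nearly tight bound.

\begin{maintheorem}[Informal, see Theorem~\ref{thm:reporting}]
Let $\eps>0$ be constant, $d\ge64\ln n$ and $d,w\le n^{o(1)}$. A tree data structure that reports in time $n^{o(1)}(n^{1-\eps}+k)$ has size $2^{\Omega(\eps d)}$.
\end{maintheorem}

The structure of~\cite{GGKS26} reports in this time with size $n\,2^{O(\eps d\log(1/\eps))}$. In particular, for $d=c\log n$ and polynomial size, the best saving in the exponent of reporting time lies between $\Omega(1/(c\log c))$ and $O(1/c)$.

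The main conditional bound of~\cite{GGKS26} excludes polynomial space for inputs with constantly many ones. For trees we prove its single-query version unconditionally, and with exponential size.

\begin{maintheorem}[Informal, see Theorem~\ref{thm:sparse}]
For all $\gamma,\delta\in(0,1)$ there is a constant $\kappa$ such that a tree data structure with word size at most $n^{\gamma/2}$ and query time $n^{1-\gamma}$, for inputs with $\kappa$ ones in dimension $n^\delta$, has size $2^{n^{\Omega(1)}}$.
\end{maintheorem}

For approximate near neighbors we obtain the exact exponents.

\begin{maintheorem}[Informal, see Theorem~\ref{thm:ann}]
A tree data structure for $c$-approximate near neighbors in high-dimensional Euclidean space, with word size $n^{o(1)}$, size $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$, satisfies
\[
c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ \ge\ \sqrt{2c^2-1}.
\]
\end{maintheorem}

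This is the curve achieved in~\cite{ALRW17}.

\subsubsection{A Simulation Theorem}

All four bounds come from one statement about arbitrary search problems.

\begin{maintheorem}[Informal, see Theorem~\ref{thm:sim}]\label{thm:i-sim}
Suppose the input points are drawn independently from a distribution $\mu$. A tree data structure of size $S$ and query time $T$ that detects a planted point can be replaced by a List-of-Points structure, depending on $\mu$ but not on the input, with space $\Lambda S$ and query time $\Lambda T$.
\end{maintheorem}

Thus, on independent inputs, a tree gains at most a factor $\Lambda$ from adapting to the data or encoding it.

\paragraph{What we do not prove.}
Conjecture~\ref{conj:curse} remains open for unrestricted data structures. Both defining features of our model are needed to stay short of that problem. If the results of sibling calls could be combined arbitrarily, trees of depth two would include all non-adaptive cell probe structures. If size counted memory cells rather than distinct search paths, a single path could simulate any cell probe structure. Our bounds also concern one query at a time. A batch of $n$ queries can be answered in time $n^{2-1/O(\log c)}$~\cite{AWY15}, and Theorem~\ref{thm:i-decision} shows that no tree matches this amortized cost. Finally, for the decision problem there is a gap between our $1/\sqrt c$ and the $1/(c\log c)$ of~\cite{Cha17,GGKS26}.

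\paragraph{Techniques.}
The new ingredient is Theorem~\ref{thm:i-sim}. Its proof conditions on the input points that precede the planted one, a standard device in communication complexity~\cite{MNSW98,BJKS04}. It combines this with a randomly shifted version of the dyadic decomposition behind the Rademacher--Menshov maximal inequality. The passage from hypercontractivity to List-of-Points bounds is known~\cite{MNP07,PTW10,ALRW17,AK20,AJW25}. We include short proofs in the parameter ranges that we need.

\subsection{Proof Overview}

Draw $x_1,\dots,x_n$ independently, pick a random index $J$, and consider a query that matches $x_J$. At a node $v$ the search has seen the words on the path to $v$. Let $\lambda(v)$ be the logarithm of the factor by which these words, together with $x_1,\dots,x_{J-1}$, have increased the probability of the true value of $x_J$.

\paragraph{A successful search learns about the planted point.}
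A node with $\lambda(v)\le1$ accepts with at most $e$ times the probability it would have if nothing were planted. Since there are no false positives, such nodes contribute almost nothing. So a successful search reaches a node with $\lambda(v)>1$.

\paragraph{Few points are learned.}
By the chain rule, a path segment of $\ell$ words raises $\lambda$ noticeably for only about $\ell w$ of the $n$ indices. One would like to charge each node for the indices that cross the threshold there, but this fails. A long path can bring many indices just below the threshold, after which each of many children pushes a large share of them over it, at almost no cost in information.

We instead cut the paths into dyadic segments of all lengths, and raise an \emph{alarm} at the end of any segment along which $\lambda$ grows by $\Omega(1/\log n)$. Every path that reaches $\lambda>1$ contains an alarm. After a random shift of the depths, a given node ends a segment of length $\ell$ with probability $1/\ell$. This cancels the factor $\ell$ above, so a node is alarmed with probability about $\Lambda/n$ on average, whatever the shape of the tree.

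\paragraph{Alarms are lists.}
The set of queries that visit $v$ is determined by the words above $v$. We count an alarm only if those words have not yet revealed much about $x_J$. They can then be sampled without knowing $x_J$. The values of $x_J$ that would trigger the alarm form a set of measure about $\Lambda/n$, which is a list in a data-independent structure.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use $\log$ for the binary logarithm. Throughout, $\X$ and $\Q$ are finite sets of points and queries, and an input is a list $X=(x_1,\dots,x_n)\in\X^n$ with $n\ge2$. We write $x_{<j}=(x_1,\dots,x_{j-1})$. For a function $f$ on a probability space, $\|f\|_p=(\E|f|^p)^{1/p}$.

\subsection{Tree Data Structures}

Fix an infinite rooted tree in which every node has children numbered $1,2,\dots$. The root has depth $1$.

\begin{definition}[Tree Data Structures]\label{def:tree}
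A deterministic tree data structure with word size $w\ge1$ works in two phases.
\begin{description}
\item[Preprocessing phase.] An arbitrary function of the input writes a word of $w$ bits at every node. The \emph{view} $C_v$ of a node $v$ is the sequence of words on the path from the root to $v$, including $v$.
\item[Query phase.] A query $q$ visits the root. At each visited node $v$, an arbitrary function of $(q,v,C_v)$ selects a finite set of children, which are also visited, and a subset of $[n]$, which $v$ \emph{marks}.
\end{description}
The structure has \emph{size} $S$ if, for every input, at most $S$ nodes are visited by one or more queries. A randomized structure is a finitely supported distribution over deterministic ones with the same $w$ and $S$. We call the random choice its \emph{coins}.
\end{definition}

Marks let us treat decision and reporting together. In a decision structure each visited node either \emph{accepts}, by marking all of $[n]$, or marks nothing. In a reporting structure each visited node marks at most one index.

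\begin{definition}[List-of-Points, after~\cite{ALRW17}]
A List-of-Points structure is a random finite family of pairs $(R_i,A_i)$ with $R_i\subseteq\X$ and $A_i\subseteq\Q$, independent of the input. List $i$ holds the input points in $R_i$ and is scanned by the queries in $A_i$. For inputs drawn from $\mu^n$, its \emph{space} and its \emph{time on $q$} are
\[
\E\sum_i\bigl(1+n\mu(R_i)\bigr)\qquad\text{and}\qquad \E\sum_{i\,:\,q\in A_i}\bigl(1+n\mu(R_i)\bigr).
\]
It \emph{covers} $(x,q)$ if $x\in R_i$ and $q\in A_i$ for some $i$.
\end{definition}

\subsection{Online Orthogonal Vectors}\label{sec:ov}

Here $\X=\Q=\bit^d$. Let $k$ denote the number of indices $i$ with $\langle x_i,q\rangle=0$.

\begin{definition}\label{def:solve}
A tree data structure \emph{solves} $\OV_{n,d}$ \emph{in time} $T$ if the following hold for every input and query. If $k=0$, no visited node accepts, whatever the coins. If $k\ge1$, some visited node accepts with probability at least $1/2$. The expected number of visited nodes is at most $(k+1)T$.
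\end{definition}

The factor $k+1$ accommodates searches that would normally stop at the first match.

\paragraph{Example.}
The structure of~\cite{GGKS26} has an integer parameter $i$ and recursion depth $i$. A call looks up the answer in a table if the query has fewer than $d/i$ ones among the remaining coordinates, or if the recursion has ended. Otherwise it scans one stored list, selected by the query, and recurses on several parts of its input, each with $d/i$ coordinates removed. Give each call a node that records the removed coordinates and the number of its parts. Let its children be its table entries, its lists (each stored as a path), and its recursive calls. This is a tree data structure with $w=O(d+\log n)$ and time $O(in^{1-1/i})$. Replacing each table entry by the list of matching indices gives a reporting structure of size $O\bigl(in\binom{d}{\le d/i}\bigr)$ that visits $O(in^{1-1/i}+k)$ nodes.

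\section{From Trees to Lists}

Fix a tree data structure and a distribution $\mu$ on $\X$. Let $X\sim\mu^n$, a uniform $J\in[n]$, and the coins be independent. For a query $q$ and a point $x$ with $\mu(x)>0$, define
\begin{align*}
T(q)&=\E[\text{number of nodes visited by }q],\\
F(q)&=\E[\text{number of nodes that are visited by $q$ and mark }J],\\
\Pi(x,q)&=\Pr[\text{some node visited by $q$ marks }J\mid x_J=x].
\end{align*}
Thus $\Pi$ is the chance of detecting a planted point, and $F$ measures how often a random index is marked anyway.

\begin{theorem}\label{thm:sim}
There is an absolute constant $C_0\ge1$ for which the following holds. Consider a tree data structure with word size $w$ and size $S$, and put
\[
\Lambda=C_0(w+\log S)\log^3n .
\]
For every $\mu$ there is a List-of-Points structure with space at most $\Lambda S$ and time at most $\Lambda T(q)$ on every query $q$. It covers each pair $(x,q)$ with $\mu(x)>0$ with probability at least
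\[
\tfrac12\bigl(\Pi(x,q)-eF(q)-eT(q)/n\bigr).
\]
\end{theorem}

We first bound the depth. Add a uniform $h\in[n]$ to the coins, and let every visited node of depth $h$ mark all of $[n]$ and select no children. This does not increase $S$ or $T(q)$, and does not decrease $\Pi(x,q)$. It increases $F(q)$ by at most $T(q)/n$. From now on we may therefore assume that all visited nodes have depth at most $n$, and it suffices to obtain covering probability $\frac12(\Pi(x,q)-eF(q))$.

\subsection{Likelihood Ratios and Alarms}

Add a dummy node $\bot$ of depth $0$, with empty view, as the parent of the root. Write $v^-$ for the parent of $v$. For fixed coins, the set of queries that visit $v$ is determined by $C_{v^-}$.

For fixed coins, a node $v$ and an index $j$, define the random variable
\[
\lambda_j(v)=\ln\frac{\Pr[x_j\mid C_v,\,x_{<j}]}{\mu(x_j)},
\]
where the probabilities are evaluated at the actual values of the variables. Since the points are independent, $\lambda_j(\bot)=0$.

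Let $L=\lceil\log n\rceil$ and $\tau=1/(2L+2)$. Add to the coins a uniform shift $r\in\{0,\dots,2^L-1\}$, which the data structure ignores. If $v$ has depth at least $2^s$, let $v^{(s)}$ be its ancestor $2^s$ levels up.

\begin{definition}[Alarms]
A node $v$ of depth $m\ge1$ is \emph{alarmed} if $\lambda_J(v^-)\le1$ and there is $s\in\{0,\dots,L\}$ such that
\[
2^s\le m,\qquad 2^s\text{ divides }m+r,\qquad \lambda_J(v)-\lambda_J(v^{(s)})\ge\tau .
\]
\end{definition}

We first show that detecting the planted point requires an alarm.

\begin{lemma}\label{lem:needs}
If $\mu(x)>0$, then $\Pr[q\text{ visits an alarmed node}\mid x_J=x]\ge\Pi(x,q)-eF(q)$.
\end{lemma}

\begin{proof}
Suppose that $q$ visits a node with $\lambda_J>1$. Let $v$ be the first such node on its path, and let $m\le2^L$ be the depth of $v$. Partition the integer interval $(r,r+m]$ into maximal dyadic intervals, that is, intervals $(t-2^s,t]$ with $2^s$ dividing $t$. There are at most two of each length, so at most $2L+2$ in all. They cut the path from $\bot$ to $v$ into segments. Along one segment $\lambda_J$ increases by more than $\tau$. The lower endpoint $v'$ of this segment is visited. Its parent is a proper ancestor of $v$, and so has $\lambda_J\le1$. Hence $v'$ is alarmed.

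It remains to bound the probability, given $x_J=x$, that some visited node $v$ marks $J$ and has $\lambda_J(v)\le1$. Fix the coins, $J=j$ and $v$. For values $c$ and $y$, Bayes' rule gives
\[
\Pr[C_v=c,\ x_{<j}=y\mid x_j=x]=e^{\lambda}\,\Pr[C_v=c,\ x_{<j}=y]
\]
whenever the left side is positive, where $\lambda$ is the value of $\lambda_j(v)$ at $(c,y,x)$. Whether $q$ visits $v$ and $v$ marks $j$ depends only on $c$. Sum over all $v$, $c$ and $y$ for which this happens and $\lambda\le1$. Averaging over $j$ and the coins gives at most $eF(q)$.
\end{proof}

\subsection{Alarms Are Rare}

For a node $v$ and an ancestor $u$, let $N(u,v)$ be the number of $j\in[n]$ with $\lambda_j(v)-\lambda_j(u)\ge\tau$.

\begin{lemma}\label{lem:jumps}
For fixed coins, $\displaystyle\E[N(u,v)\mid C_v]\le\frac3{\tau^2}\ln\frac1{\Pr[C_v\mid C_u]}$.
\end{lemma}

\begin{proof}
Put
\[
\Delta_j=\lambda_j(v)-\lambda_j(u)=\ln\frac{\Pr[x_j\mid C_v,x_{<j}]}{\Pr[x_j\mid C_u,x_{<j}]}.
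\]
The input determines $C_v$, which determines $C_u$. By the chain rule,
\[
\sum_j\Delta_j=\ln\frac{\Pr[X\mid C_v]}{\Pr[X\mid C_u]}=\ln\frac1{\Pr[C_v\mid C_u]} .
\]
Moreover, $\E[e^{-\Delta_j}\mid C_v,x_{<j}]$ is a sum of probabilities $\Pr[x_j=x\mid C_u,x_{<j}]$ over distinct $x$, so it is at most $1$. With $\psi(t)=t+e^{-t}-1$ we get
\[
\E\Bigl[\sum_j\psi(\Delta_j)\Bigm|C_v\Bigr]\le\ln\frac1{\Pr[C_v\mid C_u]} .
\]
Finally, $\psi\ge0$ everywhere, and $\psi(t)\ge\psi(\tau)\ge\tau^2/2-\tau^3/6\ge\tau^2/3$ for $t\ge\tau$.
\end{proof}

For a nonempty $B\subseteq\Q$, let $V_B$ be the set of nodes, other than $\bot$, that are visited by at least one query in $B$. We will use $B=\{q\}$ and $B=\Q$.

\begin{lemma}\label{lem:rare}
The expected number of alarmed nodes in $V_B$ is $O\bigl((w+\log S)\log^3n\bigr)\cdot\E|V_B|/n$.
\end{lemma}

\begin{proof}
Fix all coins except the shift $r$. Fix $s\le L$ and put $\ell=2^s$ and $Z=(S2^w)^\ell$. Fix a node $u$, possibly $\bot$, and condition on a value of $C_u$ that has positive probability and for which $u\in V_B\cup\{\bot\}$.

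Consider the pairs $(v,c)$ in which $v$ lies $\ell$ levels below $u$, the probability $p(v,c)=\Pr[C_v=c\mid C_u]$ is positive, and $C_v=c$ implies $v\in V_B$. There are at most $Z$ such pairs. Indeed, the view of a node determines which of its children lie in $V_B$. If that view occurs on some input, there are at most $S$ such children, and each holds one of $2^w$ words.

For $p>0$ we have $p\ln(1/p)=p\ln Z+p\ln\frac1{pZ}\le p\ln Z+1/Z$. Summing over the pairs and applying Lemma~\ref{lem:jumps} gives
\[
\E\Bigl[\sum_{v\in V_B\,:\,v^{(s)}=u}N(u,v)\Bigm|C_u\Bigr]
\le\frac3{\tau^2}\Bigl(\ln Z\cdot\E\bigl[\,|\{v\in V_B:v^{(s)}=u\}|\bigm|C_u\bigr]+1\Bigr).
\]
Now average over $C_u$ and sum over $u$. The additive $1$ is paid only when $u\in V_B\cup\{\bot\}$, and this set has at most $2|V_B|$ elements. Hence
\[
\E\sum_{v\in V_B\text{ of depth}\,\ge\,\ell}N(v^{(s)},v)\ \le\ \frac3{\tau^2}\bigl(\ell\ln(S2^w)+2\bigr)\,\E|V_B| .
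\]

The shift $r$ and the index $J$ are independent of each other and of the input. The divisibility condition for $s$ holds at a given node with probability $1/\ell$. The condition $\lambda_J(v)-\lambda_J(v^{(s)})\ge\tau$ holds with probability $N(v^{(s)},v)/n$. Summing over $s$, the expected number of alarmed nodes in $V_B$ is at most
\[
(L+1)\cdot\frac{3}{\tau^2n}\bigl(\ln(S2^w)+2\bigr)\,\E|V_B| .
\]
Averaging over the remaining coins finishes the proof.
\end{proof}

\subsection{Constructing the Lists}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
A \emph{state} $z$ consists of a node $v\ne\bot$ together with values for the coins, for $J$, for $x_{<J}$ and for $C_{v^-}$. Let $m(z)$ be the probability that these variables take these values. The state determines the set $A_z$ of queries that visit $v$. We keep only the finitely many states with $m(z)>0$ and $A_z\ne\emptyset$. For $\mu(x)>0$ put
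\[
\phi_z(x)=\frac{\Pr[x_J=x\text{ and $v$ is alarmed}\mid z]}{\mu(x)},
\]
and put $\phi_z(x)=0$ otherwise. An alarm requires $\lambda_J(v^-)\le1$, that is, $\Pr[x_J=x\mid z]\le e\mu(x)$. Therefore $0\le\phi_z(x)\le e$.

Independently for each state $z$, create a Poisson number of pairs, with mean $e\,m(z)$. Each pair is
\[
\bigl(\{x:\phi_z(x)\ge e\theta\},\ A_z\bigr)
\]
for its own uniform $\theta\in(0,1]$. The resulting family does not depend on the input.

\emph{Covering.} A pair created for $z$ has $x$ in its first set with probability $\phi_z(x)/e$. The number of pairs that cover $(x,q)$ is therefore Poisson with mean
\[
\sum_{z\,:\,q\in A_z}m(z)\phi_z(x)=\E[\text{number of alarmed nodes visited by }q\mid x_J=x].
\]
By Lemma~\ref{lem:needs} this mean is at least $y=\Pi(x,q)-eF(q)$, and $y\le1$. So the covering probability is at least $1-e^{-y}\ge y/2$ when $y\ge0$.

\emph{Cost.} Fix a nonempty $B\subseteq\Q$. The sum of $m(z)$ over the states with $A_z\cap B\ne\emptyset$ equals $\E|V_B|$. The first set of a pair created for $z$ has expected measure $\Pr[v\text{ is alarmed}\mid z]/e$. Hence
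\[
\E\sum_{i\,:\,A_i\cap B\ne\emptyset}\bigl(1+n\mu(R_i)\bigr)
=e\,\E|V_B|+n\,\E[\text{number of alarmed nodes in }V_B].
\]
By Lemma~\ref{lem:rare} this is at most $\Lambda\,\E|V_B|$ if $C_0$ is large enough. Take $B=\Q$ for the space and $B=\{q\}$ for the time.
\end{proof}

\section{Lower Bounds}

In this section $\Lambda$ is the quantity of Theorem~\ref{thm:sim} for the structure under discussion.

\subsection{Mixing Distributions}

\begin{definition}
Let $\pi$ be a distribution on $\X\times\Q$ with marginals $\mu$ and $\nu$. Let $a,b\in(0,1)$ and $K\ge1$. We call $\pi$ \emph{$(a,b,K)$-mixing} if all nonnegative $f$ and $g$ satisfy
\[
\E_{(x,q)\sim\pi}[f(x)g(q)]\le K\,\|f\|_{1/(1-b)}\,\|g\|_{1/(1-a)},
\]
where the norms are taken under $\mu$ and $\nu$.
\end{definition}

If $\pi$ is $(a,b,K)$-mixing and $\pi'$ is $(a,b,K')$-mixing, then their product is $(a,b,KK')$-mixing. To see this, fix the first coordinates and apply the inequality for $\pi'$. Then apply the inequality for $\pi$ to the two resulting norms, viewed as functions of the first coordinates.

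\begin{lemma}\label{lem:master}
Let $\pi$ be $(a,b,K)$-mixing, and consider a tree data structure of size $S$ on inputs from $\mu^n$. Write $\bar T=\E_{q\sim\nu}T(q)$ and $\bar F=\E_{q\sim\nu}F(q)$. If $\E_\pi\Pi(x,q)\ge1/3$ and $\bar F\le1/30$, then
\[
S^a\,\bar T^{\,1-a}\ \ge\ \frac{n^{1-b}}{30K\Lambda}.
\]
\end{lemma}

\begin{proof}
Since $S\ge\bar T$, we may assume that $\bar T\le n/30$. The family given by Theorem~\ref{thm:sim} then covers $(x,q)\sim\pi$ with probability at least $\frac12(\frac13-\frac{2e}{30})>\frac1{30}$. Put $y_i=1+n\mu(R_i)$. As $y_i\ge1$, mixing gives
\[
\pi(R_i\times A_i)\le K\mu(R_i)^{1-b}\nu(A_i)^{1-a}\le Kn^{b-1}\,y_i\,\nu(A_i)^{1-a}.
\]
By a union bound and H\"older's inequality,
\[
\frac1{30}\le Kn^{b-1}\Bigl(\E\sum_iy_i\Bigr)^{a}\Bigl(\E\sum_iy_i\nu(A_i)\Bigr)^{1-a}\le Kn^{b-1}(\Lambda S)^a(\Lambda\bar T)^{1-a}.\qedhere
\]
\end{proof}

\subsection{Online Orthogonal Vectors}

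Let $\pi_{\alpha,\beta}$ be the distribution on pairs of bits that gives $(1,0)$ probability $\alpha$, gives $(0,1)$ probability $\beta$, and gives $(0,0)$ the rest. A pair drawn from $\pi_{\alpha,\beta}^d$ is always orthogonal. Independent samples from its two marginals are orthogonal with probability $(1-\alpha\beta)^d\le e^{-\alpha\beta d}$.

\begin{lemma}\label{lem:disj}
For $0<\alpha,\beta\le1/8$, the distribution $\pi_{\alpha,\beta}^d$ is $(2\alpha,2\beta,1)$-mixing.
\end{lemma}

\begin{proof}
It suffices to treat $d=1$ and $\E f=\E g=1$. Put $u=f(1)-1$ and $v=g(1)-1$, so that $u,v\ge-1$. The two bits have covariance $-\alpha\beta$, whence
\[
\E[f(x)g(q)]=1-\frac{\alpha\beta\,uv}{(1-\alpha)(1-\beta)} .
\]
Let $H(t)=(1+t)\ln(1+t)-t$, which is nonnegative for $t\ge-1$. We claim that $-uv\le\frac32(H(u)+H(v))$. This is clear if $uv\ge0$, so by symmetry let $u>0>v$. Young's inequality gives $u|v|\le H(u)+e^{|v|}-1-|v|$. Since $|v|\le1$, we have $e^{|v|}-1-|v|\le\frac34v^2\le\frac32H(v)$, which proves the claim.

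Next, $\E[f\ln f]=\E[H(f-1)]\ge\alpha H(u)$, and likewise $\E[g\ln g]\ge\beta H(v)$. As $\frac32(\frac87)^2<2$,
\[
\E[f(x)g(q)]\le1+2\alpha\beta\bigl(H(u)+H(v)\bigr)\le\exp\bigl(2\beta\,\E[f\ln f]+2\alpha\,\E[g\ln g]\bigr).
\]
Jensen's inequality under the probability measure $f\mu$ gives $\ln\E[f^{1+t}]\ge t\,\E[f\ln f]$ for $t>0$. With $t=b/(1-b)$ this reads $\ln\|f\|_{1/(1-b)}\ge b\,\E[f\ln f]$. Apply it to $f$ with $b=2\beta$, and in the same way to $g$ with $2\alpha$.
\end{proof}

\begin{theorem}\label{thm:decision}
Let $n\ge60$, $0<\eps\le1/24$ and $\max(n,S)\le e^{\eps^2d}$. If a tree data structure of size $S$ solves $\OV_{n,d}$ in time $T$, then
\[
T\ \ge\ \frac{n^{1-8\eps}}{60\Lambda}.
\]
\end{theorem}

Before the proof we record the two regimes of most interest. Both follow by taking $\eps=\sqrt{\ln\max(n,S)/d}$.

\begin{corollary}
Consider tree data structures for $\OV_{n,d}$ with $d,w\le n^{o(1)}$.
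\begin{enumerate}
\item If $d=\omega(\log n)$ and the size is $2^{o(d)}$, then the query time is $n^{1-o(1)}$.
\item If $d=c\log n$ and the size is $n^C$, for constants $c,C\ge1$, then the query time is at least $n^{1-O(\sqrt{C/c})}$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
We may assume that $T\le n$. Use Lemma~\ref{lem:disj} with $\beta=\eps$ and $\alpha=3\ln n/(\eps d)$. Since $\ln n\le\eps^2d$, we have $\alpha\le3\eps\le1/8$.

For independent $X\sim\mu^n$ and $q\sim\nu$, the number $k$ of matches satisfies $\E k\le ne^{-\alpha\beta d}=n^{-2}$. Hence $\bar T\le2T$. Nodes accept only when $k\ge1$, and then $(k+1)T\le2kT$. So $\bar F\le2T\,\E k\le1/30$. Also $\Pi(x,q)\ge1/2$ for every orthogonal pair.

Lemma~\ref{lem:master} now applies with $a=2\alpha$ and $b=2\eps$. We have $S^a\le\exp(2\alpha\eps^2d)=n^{6\eps}$ and $\bar T\ge1$. Therefore $n^{6\eps}\cdot2T\ge n^{1-2\eps}/(30\Lambda)$.
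\end{proof}

For reporting we can afford a distribution on which a typical query has many matches.

\begin{theorem}\label{thm:reporting}
Let $0<\eps\le1$, $d\ge64\ln n$ and $S\le e^{\eps d/64}$. Consider a reporting tree data structure of size $S$. Suppose that, for every input and query, it marks the index of each orthogonal vector with probability at least $1/2$, and visits at most $\Gamma\cdot(n^{1-\eps}+k)$ nodes in expectation. Then $\Gamma\ge n^{\eps/2}/(60\Lambda)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:disj} with $\alpha=8\ln n/d$ and $\beta=\eps/8$. For an independent input and query, $\E k\le n^{1-\eps}$, so $\bar T\le2\Gamma n^{1-\eps}$. Each node marks at most one index, so $\bar F\le\bar T/n$. If $\bar F>1/30$, then $\Gamma>n^\eps/60$ and we are done. Otherwise apply Lemma~\ref{lem:master} with $a=2\alpha$ and $b=\eps/4$. Since $S^a\le n^{\eps/4}$, it gives $n^{\eps/4}\cdot2\Gamma n^{1-\eps}\ge n^{1-\eps/4}/(30\Lambda)$.
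\end{proof}

The example in Section~\ref{sec:ov}, with $i=\lfloor1/\eps\rfloor$, shows that the exponent $\eps d$ is optimal up to a factor $O(\log(1/\eps))$ for small constant $\eps$ and $d=\omega(\log n)$.

\subsection{Applications}

\paragraph{Sparse inputs.}

\begin{theorem}\label{thm:sparse}
Fix $\gamma,\delta\in(0,1)$, and let $\kappa=\lceil32/(\gamma\delta)\rceil$ and $d=\lceil n^\delta\rceil$. For large $n$, no tree data structure with word size at most $n^{\gamma/2}$ and size at most $2^{d^{\gamma/9}}$ solves $\OV_{n,d}$ in time $n^{1-\gamma}$, even if every input vector has exactly $\kappa$ ones.
\end{theorem}

\begin{proof}
Put $\ell=\lfloor d^{\gamma/8}\rfloor$, $m=\lfloor d/(\kappa\ell)\rfloor$ and $D=m\ell=\Theta(d)$. We use $\kappa$ blocks of coordinates, each a copy of $[m]\times[\ell]$, and set all other coordinates to zero. Independently in each block, draw $z\in[\ell]^m$ and $i\in[m]$ uniformly. The query is zero at the positions $(1,z_1),\dots,(m,z_m)$ and one elsewhere in the block. The input vector has a single one in the block, at $(i,z_i)$. The two vectors are orthogonal, and the position of the one is uniform in its block.

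Let $b=\gamma/4$ and $p=D^b/\ell=\Theta(d^{\gamma/8})$. We claim that one block is $(1/p,b,3)$-mixing. Let $f\ge0$ have $\|f\|_{1/(1-b)}=1$, so that $\E f\le1$ and $\max f\le D^{1-b}$. The variable
\[
Y=\E[f(x)\mid z]=\frac1m\sum_{i=1}^m f(i,z_i)
\]
has mean at most $1$. It is a sum of independent terms in $[0,1/p]$. Using $e^t\le1+(e-1)t$ on $[0,1]$, we get $\E e^{pY}\le e^{(e-1)p}$. Since $Y\le e^{Y-1}$, it follows that $\|Y\|_p\le e^{e-2}<3$. H\"older's inequality applied to $\E[Yg]$ proves the claim. The whole distribution is thus $(1/p,b,3^\kappa)$-mixing.

Independent samples from the marginals are orthogonal with probability $\ell^{-\kappa}\le n^{-3}$. Suppose the structure has time $T\le n^{1-\gamma}$. As in the proof of Theorem~\ref{thm:decision}, $\bar T\le2T$, $\bar F\le1/30$ and $\Pi\ge1/2$. For large $n$ we have $S^{1/p}\le2$ and $\Lambda=O(n^{\gamma/2}\log^3n)$. Lemma~\ref{lem:master} gives $T=\Omega(n^{1-3\gamma/4}/\log^3n)$, a contradiction.
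\end{proof}

\paragraph{Approximate near neighbors.}
A tree data structure solves the $(c,r)$-near neighbor problem in time $T$ if two conditions hold for every input and query. When some point is within distance $r$ of the query, some visited node accepts with probability at least $1/2$. When no point is within distance $cr$, no visited node accepts, and the expected number of visited nodes is at most $T$.

\begin{theorem}\label{thm:ann}
Fix $c>1$ and $\rho_u,\rho_q\ge0$, and let $d=\omega(\log n)$. Suppose that for every $r$, the $(c,r)$-near neighbor problem in the Hamming cube $\bit^d$ has a tree data structure with word size $n^{o(1)}$, size $n^{1+\rho_u+o(1)}$ and time $n^{\rho_q+o(1)}$. Then
\[
c\sqrt{\rho_q}+(c-1)\sqrt{\rho_u}\ \ge\ \sqrt{2c-1}.
\]
For the Euclidean distance the same holds with $c^2$ in place of $c$.
\end{theorem}

\begin{proof}
Fix $\zeta\in(0,1/4)$, and put $r=(\frac12-\zeta)d/c$ and $\rho=1-(1-4\zeta)/c$. Let $x$ be uniform, and obtain $q$ by flipping each bit of $x$ independently with probability $(1-\rho)/2=(\frac12-2\zeta)/c$.

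By Hoeffding's inequality, $x$ and $q$ are within distance $r$ with probability $1-o(1)$. Independent uniform points are within distance $cr$ with probability $n^{-\omega(1)}$. A query never visits more than $S=n^{O(1)}$ nodes. Hence $\E_\pi\Pi\ge1/3$, $\bar F=o(1)$ and $\bar T\le n^{\rho_q+o(1)}$.

We use Bonami's hypercontractive inequality in its two-function form~\cite{OD14}. It states that $\E[f(x)g(q)]\le\|f\|_{1+s}\|g\|_{1+s'}$ whenever $s,s'\ge0$ and $ss'=\rho^2$. For every $t>0$ the distribution is therefore $(a,b,1)$-mixing with $a=\rho t/(1+\rho t)$ and $b=\rho/(t+\rho)$. Applying Lemma~\ref{lem:master} and letting $n\to\infty$ gives
\[
a(1+\rho_u)+(1-a)\rho_q\ge1-b .
\]
This rearranges to
\[
\rho_q+\rho^2\rho_u+\rho\,(\rho_q/t+t\rho_u)\ge1-\rho^2 .
\]
The infimum of the left side over $t$ is $(\sqrt{\rho_q}+\rho\sqrt{\rho_u})^2$. Now let $\zeta\to0$, take square roots, and multiply by $c$. The Euclidean statement follows because squared Euclidean distance on the cube is Hamming distance.
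\end{proof}

\paragraph{Cell probe structures with small certificates.}
Our last application does not assume that the memory is a tree. Say that a deterministic cell probe structure has \emph{certificate size} $\kappa$ if, whenever the answer is yes, the query and the contents of at most $\kappa$ of the probed cells already imply this answer.

\begin{corollary}
Let $\kappa$ be constant and $d=\omega(\log n)$. A deterministic non-adaptive cell probe structure for $\OV_{n,d}$ with $n^{O(1)}$ cells of $n^{o(1)}$ bits and certificate size $\kappa$ makes at least $n^{1/\kappa-o(1)}$ probes.
\end{corollary}

\begin{proof}
Give the root of a tree one child for each set of at most $\kappa$ cells, and store the contents of these cells in the child. A query that makes $t$ probes visits the $O(t^\kappa)$ children whose cells it probes. It accepts at a child if the stored contents imply the answer yes. The tree has polynomial size and word size $n^{o(1)}$, so Theorem~\ref{thm:decision} gives $t^\kappa\ge n^{1-o(1)}$.
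\end{proof}

\end{document}
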